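\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\centerline{PROJECTIONS OF SINGULAR SETS OF CONVEX FUNCTIONS}
\centerline{AND PROXIMINAL SUBSPACES OF FINITE CODIMENSION}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\it Abstract.}\ Two exceptional sets of convex analysis are studied under projections with finite dimensional kernel. We prove that if a closed bounded convex subset $C$ of a Banach space $X$ has the Radon--Nikod\'ym property, then a generic operator $X\to\R^n$ maps $C$ onto a closed set. Consequently, every infinite dimensional space with the Radon--Nikod\'ym property has proximinal subspaces of all finite codimensions and an infinite dimensional linear space of norm attaining functionals. So the problems of I.~Singer and G.~Godefroy have positive answers in these spaces. We also prove a Fr\'echet version of the theorem of D.~Preiss on projections of singular sets of convex functions. For kernels of dimension $d$ it holds in $\ell_p$ if $p>1+d/2$, and this exponent is sharp. In Hilbert space it holds for $d=1$ and fails for $d=2$.

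\bigskip

{\it Keywords}:\ Banach space, Radon--Nikod\'ym property, proximinal subspace, norm attaining functional, convex function, Fr\'echet differentiability, first category set.

\bigskip

{\it MSC 2020}:\ 46B22, 46G05, 41A65, 46B20

\section{Introduction}

Let $f$ be a continuous convex function on a real Banach space $X$, and put $B_n(f):=\{x:\dim\partial f(x)\ge n\}$. Let $P:X\to Y$ be a continuous linear surjection with $\dim\ker P<n$. If $X$ is separable, then $P(B_n(f))$ is a first category set by a theorem of D.~Preiss \cite{Pr}. In other words, a generic translate of $\ker P$ misses $B_n(f)$ completely. M.~Heisler \cite{He} and L.~Zaj\'\i\v cek \cite{Za08} derived this from properties of Lipschitz surfaces of finite codimension, and it is shown in \cite{Za08} that the projection is even contained in an Aronszajn null set.

We consider the same question for two other classical exceptional sets, which in general cannot be covered by countably many Lipschitz surfaces. Separability is not assumed.

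The first is the set of functionals which do not attain their supremum on a closed bounded convex set $C\subset X$. If $C$ has the Radon--Nikod\'ym property (RNP), this set is of the first category by results of R.~R.~Phelps and J.~Bourgain (see \cite[Chapter 3]{Bo}). In Section 3 we prove that it remains so after every projection with finite dimensional kernel, and that $T(C)$ is closed for a generic operator $T:X\to\R^n$ (Theorem \ref{rnp}).

This has an application in approximation theory. I.~Singer \cite{Si} asked whether every infinite dimensional Banach space has a proximinal subspace of codimension $2$, and G.~Godefroy \cite{Go} asked whether the set of norm attaining functionals always contains a two-dimensional subspace. Both answers are negative for a renorming of $c_0$, by results of C.~J.~Read \cite{Re} and M.~Rmoutil \cite{Rm}. Such renormings exist on all separable spaces containing $c_0$ \cite{KLMW}. As far as I know, both questions have remained open for spaces with the RNP, even for renormings of $\ell_1$ (cf.\ \cite{BG}, \cite{KLMW}). We show that in these spaces a generic subspace of any finite codimension is proximinal, and that the span of a generic sequence of functionals consists of norm attaining functionals (Theorem \ref{prox}).

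The second set is the Fr\'echet analogue $F_n(f)$ of $B_n(f)$. It consists of the points at which $f$ is Fr\'echet differentiable along no closed subspace of codimension less than $n$. If $X^*$ is separable, then $F_1(f)$ is $\sigma$-porous \cite{PZ} and $\Gamma$-null \cite{LP}, but even in $\ell_2$ its complement can be Aronszajn null \cite{MM}. In Section 4 we show that the validity of Preiss's theorem for these sets depends on $d=\dim\ker P$. It holds if the modulus of asymptotic smoothness of $X$ is $o(\tau^{1+d/2})$, and the exponent cannot be lowered (Theorem \ref{fre}).

Several ideas used below have earlier sources. Weak$^*$ compact convex sets at a positive distance from $C$ were used in the study of the RNP by N.~Ghoussoub and B.~Maurey \cite{GM}. Our main observation is that a single perturbation avoids such a set for a whole compact family of functionals. Relations between asymptotic smoothness and the dimension of surfaces are a central theme of \cite{LPT}, where Lipschitz mappings and porous sets are treated. In our examples, each flat of a given direction meets a family of holes in a set of finite measure; this idea comes from \cite{PT} and \cite{MM}. Auxiliary facts on category and convexity are gathered in Preliminaries.

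\section{Preliminaries}

All Banach spaces are real, and subspaces of finite codimension are assumed to be closed. The Euclidean norm is denoted by $|\cdot|$, open balls by $B(x,r)$, and $s_+:=\max(s,0)$. A property is {\it generic} if it holds outside a first category set. A subspace $M\subset X$ is {\it proximinal} if each point of $X$ has a nearest point in $M$.

We regard $X$ as a subspace of $X^{**}$ and denote by $\wt D$ the weak$^*$ closure of a bounded set $D\subset X$. Functionals $u\in X^*$ and operators $T\in L(X,\R^n)=(X^*)^n$ are extended to $X^{**}$ by weak$^*$ continuity. Thus $T(\wt D)=\overline{T(D)}$.

We use the geometric definition of the RNP (see \cite{Bo}). A closed bounded convex set $C$ has the RNP if, for each non-empty closed convex $D\subset C$ and each $\delta>0$, there are $u\in X^*$ and $s<\sup_D u$ such that $\diam\{x\in D:u(x)\ge s\}\le\delta$. A space has the RNP if its closed unit ball has it; this does not depend on the choice of an equivalent norm.

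The following facts are well known.

\begin{lemma}\label{cat}
\begin{enumerate}
\item Let $(U_\alpha)$ be a well-ordered family of open subsets of a metric space, and let $M_\alpha\subset U_\alpha\setminus\bigcup_{\beta<\alpha}U_\beta$ be first category sets. Then $\bigcup_\alpha M_\alpha$ is a first category set.
\item Let $P:X\to Y$ be a continuous linear surjection of Banach spaces with finite dimensional kernel $E$, and let $M\subset X$. If $M+E$ is of the first category in $X$, then $P(M)$ is of the first category in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) it suffices to show that the union is nowhere dense if all $M_\alpha$ are. Let an open set $W$ meet the union, and take the least $\alpha$ with $W\cap U_\alpha\ne\emptyset$. Then $(W\cap U_\alpha)\setminus\overline{M_\alpha}$ is a non-empty open set which misses every $M_\beta$.

For (ii), identify $X$ with $Y\times E$ and $M+E$ with $P(M)\times E$. Since $E$ has a countable base, the Kuratowski--Ulam theorem applies.
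\end{proof}

\begin{lemma}\label{dense}
Let $D\subset X$ be closed, bounded and convex, and let $K\subset X^{**}$ be non-empty, weak$^*$ compact and convex. Suppose that
$$\dist(K\cap\{u\ge s\},D)=0\quad\text{whenever } u\in X^*\text{ and } s<\max_K u.$$
Then $K\cap D$ is weak$^*$ dense in $K$.
\end{lemma}

\begin{proof}
The sets $D_j:=\{x\in D:\dist(x,K)\le2^{-j}\}$ are convex. By the assumption they are non-empty and
\begin{equation}\label{sup}
\sup_{D_j}u\ge\max_K u,\qquad u\in X^*.
\end{equation}
If $x\in D_j$ and $\|u\|\le1$, then $u(x)-\sup_{D_{j+1}}u\le u(x)-\max_Ku\le2^{-j}$. So $\dist(x,D_{j+1})\le2^{-j}$ by the Hahn--Banach theorem.

Starting from any $x_j\in D_j$, we can therefore choose $x_i\in D_i$ $(i>j)$ with $\|x_{i+1}-x_i\|<2^{1-i}$ for $i\ge j$. The limit belongs to $K\cap D$, and its distance from $x_j$ is at most $2^{2-j}$. Letting $j\to\infty$ in \eqref{sup}, we get $\sup_{K\cap D}u=\max_Ku$ for each $u\in X^*$. The separation theorem finishes the proof.
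\end{proof}

If $g$ is a convex function on $\R^m$ and $n\le m$, then $B_n(g)$ has Hausdorff dimension at most $m-n$ (see e.g.\ \cite{Za79}). We need the following consequence.

\begin{lemma}\label{fin}
Let $f$ be a Lipschitz convex function on $X$, let $E\subset V\subset X$ be finite dimensional spaces, and let $d=\dim E$. Denote by $S(V)$ the set of all $x\in X$ for which $\{q|_V:q\in\partial f(x)\}$ has dimension at least $d+1$. Then $S(V)+E$ is a first category set.
\end{lemma}

\begin{proof}
Fix a Euclidean norm on $V^*$. Let $S_j$ consist of those $x$ for which $\{q|_V:q\in\partial f(x)\}$ contains a $(d+1)$-dimensional simplex of volume at least $1/j$. Since $\partial f$ is bounded and its graph is norm-to-weak$^*$ closed, $S_j$ is closed. As $E$ is $\sigma$-compact, $S(V)+E$ is an $F_\sigma$ set.

For each $y\in X$, the set $(S(V)-y)\cap V$ is contained in $B_{d+1}(g)$, where $g(v):=f(y+v)$, $v\in V$. Its image in $V/E$ is therefore Lebesgue null. Thus $S(V)+E$ is null on each translate of $V$, and so it has empty interior.
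\end{proof}

The {\it modulus of asymptotic smoothness} of an infinite dimensional space $X$ is
$$\bar\rho(\tau):=\sup_{\|w\|=1}\ \inf_H\ \sup_{h\in H,\ \|h\|\le\tau}\|w+h\|-1,$$
where $H$ runs over the subspaces of finite codimension (see \cite{LPT}). In $\ell_p(\Gamma)$ we have $\bar\rho(\tau)=(1+\tau^p)^{1/p}-1$, and in $c_0(\Gamma)$ we have $\bar\rho(\tau)=0$ for $\tau\le1$.

\section{Projections of sets of non-supporting functionals}

Up to and including Proposition \ref{main}, we fix a non-empty closed bounded convex set $C\subset X$ with the RNP, a vector $e\in\R^n$, and a non-empty compact set $A\subset\{a\in\R^n:\langle a,e\rangle=1\}$. We also fix a closed affine subspace $\T$ of $L(X,\R^n)$ such that
$$T+u(\cdot)e\in\T\quad\text{whenever } T\in\T \text{ and } u\in X^*.$$

\begin{definition}
\begin{enumerate}
\item We denote by $\Omega$ the set of all $(T,b)\in\T\times\R^n$ such that $b\in\overline{T(C)}$ and $\langle a,b\rangle=\sup_{x\in C}\langle a,Tx\rangle$ for some $a\in A$.
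\item For a weak$^*$ compact convex set $K\subset\wt C$, we put
$$\Omega(K):=\{(T,b)\in\Omega:b\in T(K)\}.$$
\item A subset of $\Omega$ is called {\it small} if its projection to $\T$ is nowhere dense in $\T$.
\end{enumerate}
\end{definition}

Clearly $\Omega=\Omega(\wt C)$. Each $\Omega(K)$ is closed in $\Omega$, since $T(K)$ is compact and, for $K\neq\emptyset$, the function $(T,b)\mapsto\dist(b,T(K))$ is continuous.

\begin{lemma}\label{push}
Let $D\subset C$ be closed and convex, and let $K\subset\wt D$ be a non-empty weak$^*$ compact convex set with $\gamma:=\dist(K,D)>0$. Then $\Omega(K)$ is small.
\end{lemma}

\begin{proof}
Let $T_0\in\T$ and $\lambda>0$. Since $A$ is compact and $D$ is bounded, there is a finite set $F\subset D$ such that
\begin{equation}\label{net}
\max_{x\in F}\langle a,T_0x\rangle\ge\sup_{x\in D}\langle a,T_0x\rangle-\lambda\gamma/4,\qquad a\in A.
\end{equation}
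The set $\operatorname{conv}F-K$ is weak$^*$ compact and convex, and it misses the closed ball of $X^{**}$ with centre $0$ and radius $\gamma/2$. Separating these two sets, we find $u\in X^*$ with $\|u\|=1$ and
$$u(x)\ge u(k)+\gamma/2,\qquad x\in F,\ k\in K.$$
Put $T_1:=T_0+\lambda u(\cdot)e\in\T$. For $a\in A$, let $x_a\in F$ realize the maximum in \eqref{net}. Since $K\subset\wt D$, we have for each $k\in K$
\begin{align*}
\langle a,T_1x_a\rangle&=\langle a,T_0x_a\rangle+\lambda u(x_a)\\
&\ge\langle a,T_0k\rangle-\lambda\gamma/4+\lambda u(k)+\lambda\gamma/2=\langle a,T_1k\rangle+\lambda\gamma/4.
\end{align*}
The sets $A$, $F$, $K$ are bounded. Hence $T_1$ has a neighbourhood on which $\langle a,Tx_a\rangle>\langle a,Tk\rangle$ for all $a\in A$ and $k\in K$. As $x_a\in C$, this neighbourhood misses the projection of $\Omega(K)$. Since $\|T_1-T_0\|=\lambda|e|$ and $T_0$, $\lambda$ were arbitrary, the projection is nowhere dense.
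\end{proof}

\begin{lemma}\label{slice}
Let $D\subset C$ be closed and convex, $\emptyset\ne Z\subset\Omega(\wt D)$, and $\delta>0$. Then $Z$ has a non-empty relatively open subset which is either small, or contained in $\Omega(\wt{D'})$ for a closed convex set $D'\subset D$ with $\diam D'\le\delta$.
\end{lemma}

\begin{proof}
Suppose that no non-empty relatively open subset of $Z$ is small. Consider the weak$^*$ compact convex sets $K\subset\wt D$ with $Z\subset\Omega(K)$. The intersection of a chain of such sets is again such a set, because the sets $K\cap T^{-1}(b)$ are weak$^*$ compact. By Zorn's lemma we can fix a minimal $K$.

Let $u\in X^*$ and $s<\max_Ku$. By minimality,
$$Z_{u,s}:=Z\setminus\Omega(K\cap\{u\le s\})$$
is a non-empty relatively open subset of $Z$, and clearly
\begin{equation}\label{up}
b\in T(K\cap\{u>s\})\quad\text{for each }(T,b)\in Z_{u,s}.
\end{equation}
Thus $\Omega(K\cap\{u\ge s\})$ is not small, and Lemma \ref{push} gives $\dist(K\cap\{u\ge s\},D)=0$. By Lemma \ref{dense}, $K\cap D$ is weak$^*$ dense in $K$.

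Now $K\cap D$ is a non-empty closed convex subset of $C$. By the RNP, there are $u\in X^*$ and $s<\sup_{K\cap D}u$ such that $D':=\{x\in K\cap D:u(x)\ge s\}$ has diameter at most $\delta$. The set $K\cap\{u>s\}$ is weak$^*$ open in $K$, so it is contained in $\wt{D'}$. By \eqref{up}, $Z_{u,s}\subset\Omega(\wt{D'})$.
\end{proof}

\begin{proposition}\label{main}
For a generic $T\in\T$, each $b$ with $(T,b)\in\Omega$ belongs to $T(C)$.
\end{proposition}

\begin{proof}
Let $\mathcal V$ be a countable base of $\R^n$. Consider a non-empty closed convex $D\subset C$ and $j\in\N$. We apply Lemma \ref{slice} by transfinite induction, each time to the part of $\Omega(\wt D)$ which is not yet covered. We obtain open sets $U_\alpha\subset\T$ and $V_\alpha\in\mathcal V$ such that the sets
$$Z_\alpha:=\bigl(\Omega(\wt D)\cap(U_\alpha\times V_\alpha)\bigr)\setminus\bigcup_{\beta<\alpha}(U_\beta\times V_\beta)$$
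are non-empty and form a partition of $\Omega(\wt D)$. Moreover, for each $Z_\alpha$ which is not small we obtain a closed convex $D_\alpha\subset D$ with $\diam D_\alpha\le1/j$ and $Z_\alpha\subset\Omega(\wt{D_\alpha})$. We fix these objects for every pair $(D,j)$ and speak of the $(D,j)$-partition. It has the following property.

\smallskip
$(*)$ {\it If sets $M_\alpha\subset Z_\alpha$ have first category projections to $\T$, then so has $\bigcup_\alpha M_\alpha$.}
\smallskip

Indeed, fix $V\in\mathcal V$. If $V_\alpha=V$, then the projection of $Z_\alpha$ is contained in $U_\alpha\setminus\bigcup\{U_\beta:\beta<\alpha,\ V_\beta=V\}$. So Lemma \ref{cat}(i) applies to the indices with $V_\alpha=V$, and it remains to take the union over $V\in\mathcal V$.

To each $(T,b)\in\Omega$ we now apply the following procedure. Put $D^0:=C$. If $D^{j-1}$ is defined and $(T,b)\in\Omega(\wt{D^{j-1}})$, take the member $Z_\alpha$ of the $(D^{j-1},j)$-partition which contains $(T,b)$. If $Z_\alpha$ is small, stop. Otherwise put $D^j:=D_\alpha$.

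If the procedure never stops, then the decreasing closed sets $D^j$ have a common point $x\in C$. Since $b\in\overline{T(D^j)}$, we have $|b-Tx|\le\|T\|/j$ for all $j$, and so $b=Tx$.

It remains to show that the pairs for which the procedure stops have a first category projection. Let $M(D,j,k)$ be the set of pairs from $\Omega(\wt D)$ for which the procedure, started with $D^{j-1}=D$, stops at its $k$-th step. Then $M(D,j,1)$ is the union of the small members of the $(D,j)$-partition, and
$$M(D,j,k+1)=\bigcup\{Z_\alpha\cap M(D_\alpha,j+1,k):\ Z_\alpha\text{ is not small}\}.$$
By $(*)$ and induction on $k$, all these sets have first category projections. Hence so has $\bigcup_kM(C,1,k)$.
\end{proof}

\begin{theorem}\label{rnp}
Let $X$ be a Banach space and $C\subset X$ a non-empty closed bounded convex set with the RNP.
\begin{enumerate}
\item For each $n\in\N$ and a generic $T\in L(X,\R^n)$, the set $T(C)$ is closed.
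\item Let $N(C)$ be the set of all $u\in X^*$ which do not attain their supremum on $C$. If $P:X^*\to Y$ is a continuous linear surjection onto a Banach space and $\dim\ker P<\infty$, then $P(N(C))$ is a first category subset of $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Proposition \ref{main} with $\T=L(X,\R^n)$, with $e$ equal in turn to each of the vectors $\pm e_1,\dots,\pm e_n$, and with $A=\{a\in[-1,1]^n:\langle a,e\rangle=1\}$. Every boundary point of the compact convex set $\overline{T(C)}$ maximizes on it a non-zero linear form, and a positive multiple of this form lies in one of the $2n$ sets $A$. So, for a generic $T$, the convex set $T(C)$ contains the boundary of $\overline{T(C)}$, and hence all of $\overline{T(C)}$.

(ii) Let $u_1,\dots,u_d$ be a basis of $\ker P$. Apply Proposition \ref{main} with $\T=\{(u,u_1,\dots,u_d):u\in X^*\}$, $e=e_1$ and $A=\{1\}\times[-m,m]^d$, $m\in\N$. We obtain that, for a generic $u\in X^*$, all functionals from $u+\ker P$ attain their supremum on $C$. Thus $N(C)+\ker P$ is a first category set, and Lemma \ref{cat}(ii) applies.
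\end{proof}

For the unit ball we obtain the following answer to the questions of Singer and Godefroy.

\begin{theorem}\label{prox}
Let $X$ be an infinite dimensional Banach space with the RNP.
\begin{enumerate}
\item For each $n\in\N$ and a generic $T\in L(X,\R^n)$, the space $\ker T$ is proximinal and has codimension $n$.
\item A generic sequence $(u_i)\in(X^*)^{\N}$ is linearly independent, and every functional from its linear span attains its norm.
\end{enumerate}
In particular, the set of norm attaining functionals contains an infinite dimensional linear subspace, which can be chosen norm dense if $X^*$ is separable.
\end{theorem}

\begin{proof}
Let $C$ be the closed unit ball. The surjections form a dense open subset of $L(X,\R^n)$. So, by Theorem \ref{rnp}, a generic $T$ is surjective and $T(C)$ is compact. Take such a $T$, let $x\in X$, and put $r:=\dist(x,\ker T)$. Then $Tx\in r'T(C)$ for each $r'>r$, and so $Tx\in rT(C)$. If $Tx=Tw$ and $\|w\|\le r$, then $x-w$ is a nearest point to $x$ in $\ker T$. This proves (i).

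The coordinate projections $(X^*)^{\N}\to(X^*)^n$ are continuous and open. Hence, for a generic $(u_i)$, all operators $T_n=(u_1,\dots,u_n)$ are surjective and all sets $T_n(C)$ are compact. This gives (ii). If $X^*$ is separable, then a generic sequence is also dense in $X^*$.
\end{proof}

\begin{remark}
The RNP is the exact hypothesis for Theorem \ref{rnp} in the following sense. A closed bounded convex set without the RNP contains a separable non-dentable closed convex set $D$. By a theorem of Bourgain and Stegall (see \cite[Section 3.5]{Bo}), the functionals attaining their supremum on $D$ form a first category set. So, for any fixed $n$, a closed bounded convex set has the RNP if and only if the conclusion of Theorem \ref{rnp}(i) holds for all its closed convex subsets.
\end{remark}

\section{Projections of sets of Fr\'echet singular points}

In this section $X$ is infinite dimensional and $d\in\N$.

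\begin{definition}
Let $f$ be a continuous convex function on $X$. We say that $f$ is {\it Fr\'echet differentiable at $x$ along} a closed subspace $H$ if the function $h\mapsto f(x+h)$, $h\in H$, is Fr\'echet differentiable at $0$. By $F_n(f)$ we denote the set of all $x$ at which this holds for no $H$ of codimension less than $n$. We put $F_\infty(f):=\bigcap_nF_n(f)$.
\end{definition}

Note that $B_n(f)\subset F_n(f)$. We will consider the condition
\begin{equation}\label{mod}
\liminf_{\tau\to0+}\frac{\bar\rho(\tau)}{\tau^{1+d/2}}=0.
\end{equation}

\begin{lemma}\label{flat}
Let $G:X\to\R$ be $L$-Lipschitz, $y_0\in X$, and $L,r,\tau,\eta>0$. Then there are $y\in B(y_0,3r)$ and a subspace $H$ of finite codimension such that
$$G(y+h)-G(y)\le6Lr\bar\rho(\tau)+\eta\quad\text{for } h\in H,\ \|h\|\le r\tau.$$
\end{lemma}

\begin{proof}
We may assume $\eta<Lr$. Put $\psi(x):=2L\max(\|x-y_0\|,r)$. Then
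$$(G-\psi)(x)\le G(y_0)-L\|x-y_0\|,\qquad (G-\psi)(y_0)=G(y_0)-2Lr.$$
Choose $y$ with $(G-\psi)(y)>\sup(G-\psi)-\eta/2$. It follows that $R:=\max(\|y-y_0\|,r)<3r$. Write $y-y_0=\theta Rw$, where $\|w\|=1$ and $0\le\theta\le1$. Choose $H$ of finite codimension such that
$$\|w+h\|\le1+\bar\rho(\tau)+\eta/(12Lr)\quad\text{for } h\in H,\ \|h\|\le\tau.$$
The same bound holds for $-w$ by symmetry, and so for $\theta w$ by convexity. If $h\in H$ and $\|h\|\le r\tau$, we apply it to $h/R$ and get $\psi(y+h)-\psi(y)\le6Lr\bar\rho(\tau)+\eta/2$. Finally, $G(y+h)-G(y)\le\psi(y+h)-\psi(y)+\eta/2$ by the choice of $y$.
\end{proof}

\begin{lemma}\label{unif}
Suppose \eqref{mod}. Let $f$ be a $1$-Lipschitz convex function on $X$, let $Q$ be a bounded subset of a $d$-dimensional space $E\subset X$, and let $\ep>0$. Then each non-empty open subset of $X$ contains a non-empty open set $U$ for which there is a subspace $H$ of finite codimension with
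$$\|q|_H\|\le\ep\quad\text{whenever } x\in U+Q \text{ and } q\in\partial f(x).$$
\end{lemma}

\begin{proof}
Let the given open set contain $B(y_0,4r)$. Equip $E$ with a scalar product whose norm satisfies $|t|\ge\|t\|$. For $z\in E$ put
$$g_z(y):=\inf_{s\in E}\bigl(f(y+s)+|s-z|^2/2\bigr),\qquad y\in X.$$
Each $g_z$ is convex and $1$-Lipschitz.

Let $y\in X$, $t\in E$ and $q\in\partial f(y+t)$. Let $c\in E$ represent $q|_E$, so that $|c|\le1$. For each $h\in X$,
\begin{align*}
g_z(y+h)&\ge f(y+t)+q(h)+\inf_{s\in E}\bigl(\langle c,s-t\rangle+|s-z|^2/2\bigr)\\
&=f(y+t)+q(h)+\langle c,z-t\rangle-|c|^2/2.
\end{align*}
Since $g_z(y)\le f(y+t)+|z-t|^2/2$, we obtain
\begin{equation}\label{key}
q(h)\le g_z(y+h)-g_z(y)+|z-t-c|^2/2.
\end{equation}

For $0<\tau\le1$, put $\lambda:=r\tau$ and choose a finite set $Z\subset E$ which is an $(\ep\lambda)^{1/2}$-net for $Q+\{c\in E:|c|\le1\}$. This can be done with $N:=\operatorname{card}Z\le M\tau^{-d/2}$, where $M$ does not depend on $\tau$. By \eqref{mod}, we can fix $\tau$ so that $6N\bar\rho(\tau)\le\ep\tau/8$.

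Apply Lemma \ref{flat} to $G:=\sum_{z\in Z}g_z$ with $L=N$ and $\eta=\ep\lambda/8$. We obtain $y\in B(y_0,3r)$ and $H$ such that $G(y+h)-G(y)\le\ep\lambda/4$ for $h\in H$, $\|h\|\le\lambda$. Making $H$ smaller, we may assume that, for each $z\in Z$, some subgradient of $g_z$ at $y$ vanishes on $H$. Then all increments $g_z(y+h)-g_z(y)$ are non-negative, and so each of them is at most $\ep\lambda/4$. For $U:=B(y,\min(r,\ep\lambda/8))$ we get
$$g_z(y'+h)-g_z(y')\le\ep\lambda/2,\qquad y'\in U,\ z\in Z,\ h\in H,\ \|h\|\le\lambda.$$
Now let $y'\in U$, $t\in Q$ and $q\in\partial f(y'+t)$. Choose $z\in Z$ with $|z-t-c|^2\le\ep\lambda$. By \eqref{key}, applied at $y'$, we have $q(h)\le\ep\lambda$ for all $h\in H$ with $\|h\|\le\lambda$.
\end{proof}

\begin{proposition}\label{comp}
Suppose \eqref{mod}. Let $f$ be a continuous convex function on $X$ and $E\subset X$ a $d$-dimensional space. Then, for a generic $y\in X$, every $x\in y+E$ has the following properties.
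\begin{enumerate}
\item If $x_i\to x$ and $q_i\in\partial f(x_i)$, then $(q_i)$ has a norm convergent subsequence.
\item $\dim\partial f(x)\le d$.
\item $x\notin F_{d+1}(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functions $f_m(x):=\inf_{w}(f(w)+m\|x-w\|)$ are convex and Lipschitz for large $m\in\N$, and each point has a neighbourhood on which $f$ coincides with one of them. Since (i)--(iii) are local properties of $f$, we may assume that $f$ is $1$-Lipschitz.

For $k\in\N$, apply Lemma \ref{unif} with $\ep=1/k$ and $Q=E\cap B(0,k)$. Let $\U_k$ be a maximal disjoint family of open sets $U$ as in that lemma, and let $H_U$ be the corresponding subspaces. The union of $\U_k$ is open and dense. For $U\in\U_k$, choose a finite dimensional space $V_U\supset E$ such that $\|q|_{V_U}\|\ge\|q\|/2$ for all $q$ from the finite dimensional space $H_U^\perp$. By Lemmas \ref{fin} and \ref{cat}(i), a generic $y$ belongs for each $k$ to some $U_k\in\U_k$ and satisfies $y\notin S(V_{U_k})+E$.

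Fix such a $y$, and let $x=y+t$ with $t\in E$. For $k>\|t\|$, all subgradients of $f$ on the neighbourhood $U_k+t$ of $x$ are within distance $1/k$ of $H_{U_k}^\perp$. So each sequence $(q_i)$ as in (i) is totally bounded, which proves (i).

Suppose that (ii) fails. Let $W\subset X^*$ be spanned by $d+1$ linearly independent differences of elements of $\partial f(x)$. There is $\kappa>0$ such that $\dist(q,H_{U_k}^\perp)\le\kappa/k$ for all $k>\|t\|$ and all $q\in W$ with $\|q\|=1$. For these $q$ and large $k$,
$$\|q|_{V_{U_k}}\|\ge(1-\kappa/k)/2-\kappa/k>0.$$
Thus restriction to $V_{U_k}$ is injective on $W$, and $x\in S(V_{U_k})$. This contradicts the choice of $y$.

By (ii), the space $H$ of all vectors at which all elements of $\partial f(x)$ agree has codimension at most $d$. Fix $q\in\partial f(x)$. Let $h_i\in H$, $h_i\to0$, and $q_i\in\partial f(x+h_i)$. All norm cluster points of $(q_i)$ lie in $\partial f(x)$, so (i) gives $\dist(q_i,\partial f(x))\to0$. Now (iii) follows from
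$$0\le f(x+h_i)-f(x)-q(h_i)\le(q_i-q)(h_i)\le\dist(q_i,\partial f(x))\,\|h_i\|.$$
\end{proof}

We turn to the sharpness of \eqref{mod}.

\begin{lemma}\label{level}
Let either $d\ge2$ and $1<p\le1+d/2$, or $d=1$ and $1<p<3/2$. Then there are convex functions $0=b_0\le b_1\le\dots$ on $\ell_p$ such that $b_n(y)$ depends only on $y_1,\dots,y_n$, the function $b:=\lim b_n$ is bounded on bounded sets, and
\begin{equation}\label{sum}
\sum_{i=1}^\infty\bigl(b_{i-1}(y)+|y_i|-b(y)\bigr)_+^{d/2}<\infty\quad\text{for each }y\in\ell_p.
\end{equation}
\end{lemma}

\begin{proof}
Let first $d\ge2$ and $\alpha:=d/2\ge1$. Define $b_n(y)$ inductively as the least $\beta\ge b_{n-1}(y)$ for which
\begin{equation}\label{rec}
\sum_{i=1}^n\bigl(b_{i-1}(y)+|y_i|-\beta\bigr)_+^\alpha\le1.
\end{equation}
The left side is continuous and non-increasing in $\beta$ and vanishes for large $\beta$, so $b_n$ is well defined. If $b_0,\dots,b_{n-1}$ are convex, then the left side is convex in $(y,\beta)$. The epigraph of $b_n$ is the intersection of the set defined by \eqref{rec} with the epigraph of $b_{n-1}$. Hence $b_n$ is convex.

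If $0\le\beta<b(y)$, then $b_{n-1}(y)\le\beta<b_n(y)$ for some $n$, and \eqref{rec} fails for this $n$. Consequently,
$$1\le\sum_{\{i:\ b_{i-1}(y)\le\beta\}}\bigl(b_{i-1}(y)+|y_i|-\beta\bigr)_+^\alpha .$$
Integration over $\beta\in[0,b(y))$ gives
$$b(y)\le\sum_{i=1}^\infty\frac{|y_i|^{1+\alpha}}{1+\alpha}\le\|y\|_p^{1+\alpha}.$$
Since $b\ge b_n$, all partial sums in \eqref{sum} are at most $1$.

For $d=1$, put $b_n(y):=\sum_{j\le n}|y_j|^p$ and $R_i:=\sum_{j\ge i}|y_j|^p$. The $i$-th term of \eqref{sum} is $(|y_i|-R_i)_+^{1/2}$. If it is non-zero, then $|y_i|>R_i>0$, and the term is at most
$$|y_i|^p\,|y_i|^{1/2-p}\le(R_i-R_{i+1})R_i^{1/2-p}\le\int_{R_{i+1}}^{R_i}\sigma^{1/2-p}\,d\sigma.$$
As $p<3/2$, the series converges.
\end{proof}

\begin{proposition}\label{ex}
Let $p$ and $d$ be as in Lemma \ref{level}. Then there is a continuous convex function $f$ on $\ell_p\times\R^d$ such that $F_\infty(f)$ meets $\{y\}\times\R^d$ for every $y\in\ell_p$.
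\end{proposition}

\begin{proof}
Let $(t_i)$ be a dense sequence in $\R^d$, and put
$$f(y,t):=\sup_{i\in\N}\bigl(b_{i-1}(y)+|y_i|+|t|^2-|t-t_i|^2\bigr).$$
Since $|t|^2-|t-t_i|^2$ is affine in $t$, the function $f$ is convex. It is bounded above on bounded sets, and so it is continuous.

Fix $y$. By \eqref{sum}, the balls in $\R^d$ with centres $t_i$ and radii $(b_{i-1}(y)+|y_i|-b(y))_+^{1/2}$ have finite total volume. Choose $t$ outside their union, and put $x:=(y,t)$. Then $f(x)\le b(y)+|t|^2$.

Choose $i_1<i_2<\dots$ with $t_{i_k}\to t$, and put $v_k:=(e_{i_k},0)$, where $(e_i)$ is the canonical basis of $\ell_p$. The function $b_{i_k-1}$ does not depend on the $i_k$-th coordinate. So the $i_k$-th term of the supremum shows that, for each $\lambda>0$,
\begin{equation}\label{kink}
\liminf_{k\to\infty}f(x\pm\lambda v_k)\ge b(y)+\lambda+|t|^2\ge f(x)+\lambda.
\end{equation}
Let $H$ be any subspace of finite codimension. Since $(v_k)$ is weakly null, there are $h_k\in H$ with $\|h_k-v_k\|\to0$. As $f$ is Lipschitz near $x$, \eqref{kink} gives
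$$\liminf_{k\to\infty}\bigl(f(x+\lambda h_k)+f(x-\lambda h_k)-2f(x)\bigr)\ge2\lambda$$
for all small $\lambda>0$. Thus $f$ is not Fr\'echet differentiable at $x$ along $H$.
\end{proof}

Combining the two propositions, we obtain the Fr\'echet version of Preiss's theorem.

\begin{theorem}\label{fre}
Let $X$ be an infinite dimensional Banach space, and let $P:X\to Y$ be a continuous linear surjection onto a Banach space with $\dim\ker P=d\in\N$.
\begin{enumerate}
\item If \eqref{mod} holds, then $P(F_{d+1}(f))$ is a first category subset of $Y$ for each continuous convex function $f$ on $X$. This applies to $c_0(\Gamma)$ for every $d$, and to $\ell_p(\Gamma)$ for $1+d/2<p<\infty$.
\item If $X=\ell_p$, $1<p\le1+d/2$ and $(p,d)\ne(3/2,1)$, then there is a continuous convex function $f$ on $X$ with $P(F_\infty(f))=Y$.
\end{enumerate}
In particular, the conclusion of {\rm(i)} holds in $\ell_2$ if and only if $d=1$.
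\end{theorem}

\begin{proof}
Statement (i) follows from Proposition \ref{comp} and Lemma \ref{cat}(ii). Since subspaces of finite codimension in $\ell_p$ are isomorphic to $\ell_p$, there is an isomorphism of $\ell_p$ onto $\ell_p\times\R^d$ which maps $\ker P$ onto $\{0\}\times\R^d$. So (ii) follows from Proposition \ref{ex}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Since $B_n(f)\subset F_n(f)$, Theorem \ref{fre}(i) also extends Preiss's theorem itself to non-separable spaces satisfying \eqref{mod}. Some restriction is necessary even in Hilbert spaces. On $\ell_2(\R^4\times\N)\times\R^4$, consider
$$f(y,t):=\sup_{(s,n)\in\R^4\times\N}\bigl(|y(s,n)|+|t|^2-|t-s|^2\bigr).$$
For each $y$, the balls $B(s,|y(s,n)|^{1/2})$ have finite total volume. If $t$ lies outside their union, then $f(y,t)=|t|^2$ and $y(t,n)=0$ for all $n$. So all the vectors $(\pm e_{(t,n)},2t)$ belong to $\partial f(y,t)$, which is therefore infinite dimensional.
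\item The case $(p,d)=(3/2,1)$ is left open by Theorem \ref{fre}. I also do not know whether Proposition \ref{comp}(i) extends to locally bounded monotone operators. For the sets $B_n$ in separable spaces, such an extension is given by \cite[Theorem 4.9]{Za08}.
\end{enumerate}
\end{remark}

\end{document}
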